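\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{GN}{Gordan--Noether theorem (quartic case)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of the quartic Hessian conjecture\\ in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ni proved that a quartic polynomial in four variables with nonzero constant
Hessian determinant has a polynomially invertible gradient. We give a short
proof, by eliminating variables and counting critical points. It needs no
classification of leading forms, and it does not use the Hessian conjecture in
dimension two or three. Beyond textbook facts, its only input is the classical
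Gordan--Noether theorem for quartic forms, which we prove by linear algebra in
an appendix.
\end{abstract}

\section{Introduction}

Call $f\in\CC[x_1,\dots,x_n]$ \emph{admissible} if $\det\Hess f$ is a nonzero
constant. The Hessian conjecture $\mathrm{HC}_n$ \cite{Meng} says that the
gradient of an admissible polynomial is a polynomial automorphism of $\CC^n$.
It was proved for $n=2$ by Dillen \cite{Dillen} and for $n=3$ by de Bondt
\cite{dB}. Meng and Yang \cite{MY} disproved it for $n\ge5$, starting from
Alp\"oge's counterexample to the Jacobian conjecture.

For $n=4$, degree at most three is covered by Wang \cite{Wang}, and quartics
without cubic part by Hubbers \cite{Hubbers}. Liu \cite{Liu} treats real
polynomials of degree at most five whose Hessian has Lorentzian signature. The
general quartic case is due to Ni \cite[Theorem~1.2]{Ni}. We reprove it,
together with all lower degrees and dimensions.

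\begin{theorem}\label{main}
Let $n\le4$, and let $f\in\CC[x_1,\dots,x_n]$ have degree at most four. If
$\det\Hess f\in\CC^\times$, then $\nabla f$ is a polynomial automorphism of
$\CC^n$.
\end{theorem}

\paragraph{The previous proof.}
The only earlier proof we know is Ni's. It uses the Gordan--Noether theorem to
sort the leading form into three types. A separate argument for each type, the
last with three subcases, gives the normal form \eqref{normal} below. When the
constant $a$ in that form is nonzero, Ni applies $\mathrm{HC}_3$ over a
function field and descends the inverse. When $a=0$, he expands a bordered
determinant for each possible rank of $\Hess Q$, and uses $\mathrm{HC}_2$ over
a function field in rank zero.

\paragraph{What is new.}
The proof is simplified in three ways.
\begin{enumerate}
\item The normal form is obtained without cases, from the fact that a linear
space of singular quadratic forms has a common isotropic vector.
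\item When $a=0$, two variables are eliminated at once. This replaces the
rank-by-rank analysis with one $2\times2$ determinant.
\item The induction stays within degree four and only counts critical points.
So the theorems of Dillen and de Bondt are not needed, and neither are changes
of field or descent of inverses.
\end{enumerate}
The appendix also makes the result independent of the general
Gordan--Noether theorem. A reader who accepts that theorem, which is quoted in
\cite{Ni}, needs only Section~\ref{proof}.

\paragraph{Borrowed ideas.}
The normal form, and the idea of finding it from leading terms of the Hessian
determinant, are Ni's; related leading-term formulas appear in \cite{Liu}.
The maximal-rank argument in Lemma~\ref{form} goes back to Flanders
\cite{Flanders}. Lemma~\ref{elim} is the classical partial Legendre transform,
used in one variable in \cite{MY,Ni,Liu}.

\section{The proof}\label{proof}

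Invertible linear changes of variables preserve degree, admissibility and the
number of critical points. We write $f_d$ for the homogeneous part of $f$ of
degree $d$. An empty determinant equals $1$. We use the following result of
\cite{GN}, proved again in the appendix.

\begin{GN}
If $\varphi$ is a quartic form in at most four variables and
$\det\Hess\varphi\equiv0$, then $\partial_e\varphi\equiv0$ for some constant
vector $e\ne0$.
\end{GN}

\begin{lemma}\label{form}
Let $f$ be admissible, of degree at most four, in $n$ variables, where
$1\le n\le4$. After a linear change of variables,
\begin{equation}\label{normal}
 f=P+uQ+\tfrac a2u^2,\qquad \deg P\le4,\quad \deg Q\le2,\quad a\in\CC,
\end{equation}
where $u$ is one of the variables and $P,Q$ are polynomials in the others.
\end{lemma}

\begin{proof}
Choose linear coordinates $(x,z)\in\CC^r\times\CC^{n-r}$ such that $f_4$
depends only on $x$, with $r\ge0$ minimal. By Gordan--Noether,
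$\det\Hess_xf_4\not\equiv0$.

The entries of $\Hess f$ have degree at most $2$ in the $xx$ block, and at most
$1$ elsewhere. So a term of the determinant with $j$ factors from the $xx$
block has degree at most $n+j$. Here $j\le r$, with equality only for
permutations that preserve the two blocks. The part of $\det\Hess f$ of degree
$n+r$ is therefore
\[
 \det\Hess_xf_4\cdot\det\Hess_zf_3 .
\]
This must vanish. Hence $r<n$, and the symmetric matrix
$M(p)=\Hess_zf_3(p)$, which is linear in $p\in\CC^n$, is singular for every
$p$.

Let $M(p_0)$ have the largest possible rank $\rho<n-r$. Change the coordinates
$z$ so that $M(p_0)=\diag(I_\rho,0)$. The leading minor of order $\rho+1$ of
\[
 M(p_0+tp)=M(p_0)+tM(p)
\]
vanishes for all $t$ and $p$, and its coefficient of $t$ is
$M(p)_{\rho+1,\rho+1}$. Thus $u=z_{\rho+1}$ satisfies $\partial_u^2f_3=0$.
Since also $\partial_uf_4=0$, we obtain \eqref{normal}.
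\end{proof}

\begin{lemma}\label{elim}
Let $f(x,w)$ be a polynomial in two groups of variables. Suppose that for each
$x$ the system $\nabla_wf(x,w)=0$ has exactly one solution $w=\psi(x)$, and that
$\psi$ is polynomial. Then $f$ and $g(x)=f(x,\psi(x))$ have the same number of
critical points, and
\[
 \det\Hess f=\det\Hess g\cdot\det\Hess_wf\qquad\text{at }w=\psi(x).
\]
\end{lemma}

\begin{proof}
Every critical point of $f$ lies on the graph of $\psi$, and the chain rule
gives $(\nabla f)(x,\psi(x))=(\nabla g(x),0)$. This proves the first claim.
Differentiating this identity gives the first block column of
\[
 \Hess f\cdot\begin{pmatrix}I&0\\ D\psi&I\end{pmatrix}
 =\begin{pmatrix}\Hess g&*\\0&\Hess_wf\end{pmatrix},
\]
and the second column is immediate. Take determinants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $n\le4$ that
\begin{center}
\emph{an admissible polynomial of degree at most four has exactly one critical
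point.}
\end{center}
For $n=0$ this is trivial, and for $n=1$ the polynomial is quadratic. Let
$n\ge2$, and write $f$ as in \eqref{normal}.

\medskip\noindent\emph{Case $a\ne0$.}
Apply Lemma~\ref{elim} with $w=u$ and $\psi=-Q/a$. The result,
$g=P-Q^2/(2a)$, is admissible of degree at most four in $n-1$ variables, so
induction applies.

\medskip\noindent\emph{Case $a=0$.}
Now $(\nabla Q,0)$ is a row of $\Hess f$, so the affine map
$\nabla Q(p)=Sp+\ell$ has no zero. As $S$ is symmetric, this says that
$\ell\notin\operatorname{im}S=(\ker S)^\perp$. So some $e\in\ker S$ has
$e^{\mathsf T}\ell=1$, and then $\partial_eQ=1$. Taking $e$ as the direction of
a coordinate $y$, we get
\[
 f=P(x,y)+u\,\bigl(y-q(x)\bigr),\qquad x\in\CC^{n-2},\quad\deg q\le2 .
\]

For $s\in\CC$, apply Lemma~\ref{elim} to $f+sy$ with $w=(y,u)$. The system has
the unique solution
\[
 y=q(x),\qquad u=-s-P_y(x,q(x)),
\]
and $\Hess_w(f+sy)=\left(\begin{smallmatrix}P_{yy}&1\\1&0\end{smallmatrix}\right)$
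has determinant $-1$. The resulting polynomial is $g+sq$, where
$g(x)=P(x,q(x))$. Hence
\begin{equation}\label{pencil}
 \det(\Hess g+s\Hess q)=-\det\Hess f\in\CC^\times\qquad\text{for all }s.
\end{equation}
Taking $s=0$ shows that $g$ is admissible and has as many critical points as
$f$. If $q$ is affine, then $\deg g\le4$ and induction applies.

Otherwise $\Hess q$ is a nonzero constant matrix of size $n-2\le2$. It is
singular, by the coefficient of $s^{n-2}$ in \eqref{pencil}. So $n=4$, and
after a linear change of $x$ we have $\Hess q=\diag(1,0)$. With
$g_{ij}=\partial_i\partial_jg$, the left side of \eqref{pencil} is
\[
 (g_{11}+s)\,g_{22}-g_{12}^2 .
\]
Thus $g_{22}=0$, and $g_{12}$ is a nonzero constant $\lambda$. So
$g=(\lambda x_1+\mu)x_2+h(x_1)$ for a constant $\mu$ and a polynomial $h$. This
has exactly one critical point, given by $x_1=-\mu/\lambda$ and
$x_2=-h'(x_1)/\lambda$. The induction is complete.

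\medskip
Applying the claim to $f-\sum b_ix_i$ for every $b\in\CC^n$ shows that
$\nabla f$ is bijective. It is standard that the inverse is then polynomial
(see \cite{Rudin}). Indeed, the inverse is holomorphic by the inverse function
theorem. It is rational, because a bijective morphism of irreducible complex
varieties is birational. Finally, an entire rational function is a polynomial.
\end{proof}

\begin{remark}
With de Bondt's theorem $\mathrm{HC}_3$ as an extra input, the same proof
covers admissible quartics in \emph{five} variables whose leading form depends
on at most four linear forms. The proof of Lemma~\ref{form} needs only $r\le4$.
The case $a\ne0$ then reduces to Theorem~\ref{main}, and the case $a=0$ reduces
to an admissible polynomial $g$ in three variables.
\end{remark}

\appendix
\section{The Gordan--Noether theorem for quartics}

The first step below is the classical Gordan--Noether identity in multilinear
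form; compare \cite{BFP}. The rest is linear algebra.

Let $\varphi$ be a quartic form on $V=\CC^n$, $n\le4$, with
$\det\Hess\varphi\equiv0$. We may assume $\varphi\ne0$. Let $T$ be the
symmetric $4$-linear form with $T(x,x,x,x)=\varphi(x)$. The Hessian
$12\,T(x,x,\cdot,\cdot)$ is singular over $\CC(x)$, so there is a nonzero
polynomial vector $v=v(x)$ with $T(x,x,v,\cdot)=0$. Choose one of least degree,
and let $J=J(x)$ be its Jacobian matrix. Define symmetric matrices, depending
on $x$, by
\[
 A=T(x,x,\cdot,\cdot),\qquad B=T(x,v,\cdot,\cdot),\qquad C=T(v,v,\cdot,\cdot).
\]
Note that $Bx=Av=0$.

\medskip\noindent\emph{Step 1: three differentiations.}
Differentiating $Av=T(x,x,v,\cdot)=0$ gives $2B+AJ=0$. Multiplying on the left
by $v^{\mathsf T}$ yields $Bv=0$. Differentiating $Bv=T(x,v,v,\cdot)=0$ gives
$C+2BJ=0$, and in the same way $Cv=0$. Differentiating $Cv=T(v,v,v,\cdot)=0$
gives $CJ=0$. Thus
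\begin{equation}\label{ids}
 AJ=-2B,\qquad AJ^2=C,\qquad AJ^3=0 .
\end{equation}
If $B\equiv0$, then $A$ kills the columns of $J$, so $J=0$ by minimality of the
degree. Then $v$ is constant and $\partial_v\varphi=4T(x,x,x,v)=0$, as required.
So assume $B\not\equiv0$, and let $x$ be any point of the dense open set where
$\varphi(x)\ne0$ and $B\ne0$.

\medskip\noindent\emph{Step 2: $C=0$ and $B$ has rank one.}
The form $A$ is nondegenerate on $W=V/\ker A$, and $\dim W\le3$. Since $AJ$ is
symmetric, $J$ induces a self-adjoint operator $\bar J$ on $W$. By \eqref{ids}
and $Bx=0$, this operator is nilpotent and kills the class of $x$. As
$A(x,x)=\varphi(x)\ne0$, we have an invariant splitting
$W=\CC x\oplus x^\perp$, with $\dim x^\perp\le2$. Hence $\bar J^2=0$, and
$\bar J$ has rank at most one. By \eqref{ids}, $C=0$ and $B$ has rank one.

\medskip\noindent\emph{Step 3: the values of $v$.}
By density $C\equiv0$. That is, every value $e=v(p)$, $p\in V$, satisfies
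\begin{equation}\label{square}
 T(e,e,\cdot,\cdot)=0 .
\end{equation}
Let $U\ne0$ be the span of these values. At our point $x$, each value $e$ has
$B(e,e)=0$ by \eqref{square}, and so $Be=0$ because $B$ has rank one. Thus
$U\subseteq\ker B$, a space of dimension at most three.

So $U$ has a basis of at most three values of $v$. Any list of four of these
basis vectors contains a repetition, so $\varphi|_U=0$ by \eqref{square}.
Therefore $x\in\ker B\setminus U$, and $\dim U\le2$.

Choose $b\in V$ with $Bb\ne0$. The vector $v=v(x)$ is nonzero, and both $v$ and
its derivative $Jb$ lie in $U$. They are independent, since $Av=0\ne AJb$, so
they span $U$. Moreover,
\[
 A(x,v)=0,\qquad A(x,Jb)=-2B(x,b)=0 .
\]
Hence $\partial_e\varphi(x)=4A(x,e)=0$ for every $e\in U$. The space $U$ does
not depend on $x$, and $x$ ranges over a dense set. So
$\partial_e\varphi\equiv0$ for every $e\in U$. \qed

\end{document}
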